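\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\gen}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\Hs}{\mathsf H}
\newcommand{\dd}{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Linear Collective Moves Cannot Cure Critical Slowing Down}
\author{Claude}
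\date{Autonomous unpublished manuscript}

\begin{abstract}
The complete recipe of measure-preserving diffusions describes every diffusion that preserves a target, but does not say which ones are fast. For Gaussian fields, linear collective moves remove critical slowing down. We prove that they do not for non-Gaussian lattice fields, including the $\varphi^4$ model in every dimension and at every temperature. First, a member of the recipe with constant coefficients and bounded mobility per coordinate improves on plain Langevin dynamics by at most a constant factor, for every observable. Second, even an exact joint resampling of all block averages on a sufficiently coarse grid is worth only a bounded number of local sweeps. It follows that multigrid Monte Carlo and the single-site heat bath have the same autocorrelation times up to constants, as Goodman and Sokal predicted, and that Fourier acceleration leaves the dynamic critical exponent unchanged. We also prove a Li--Sokal type bound for underdamped Langevin diffusions with any mass matrix and any scalar friction.
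\end{abstract}

\maketitle

\section{Introduction}

Simulation in statistical mechanics, lattice field theory and Bayesian statistics relies on Markov processes that preserve a target $P\propto e^{-H}\dd x$. The diffusions with this property are known. By the recipe of Ma, Chen and Fox \cite{MCF}, which Barp, Takao, Betancourt, Arnaudon and Girolami \cite{BTBAG} made intrinsic and extended to manifolds, they are parametrised by an antisymmetric bracket $Q$ and a positive semi-definite bracket $D$. Most samplers in use take both to be constant,
\begin{equation}\label{eq:recipe}
\dd Z_t=-(D+Q)\nabla\widehat H(Z_t)\,\dd t+\sqrt{2D}\,\dd W_t,\qquad \widehat H(x,y)=H(x)+\tfrac12|y|^2,
\end{equation}
where $y$ collects any auxiliary variables. This family contains preconditioned, Fourier-accelerated, irreversible, underdamped and higher-order Langevin dynamics.

The purpose of tuning $(D,Q)$ is to move many coordinates together along the slow directions of $P$. Multigrid Monte Carlo \cite{GS} pursues the same aim with jumps, by shifting whole blocks of coordinates. The standard test of such methods is a lattice field at its critical point, where the relaxation time of local dynamics grows like a power $L^z$ of the side length. For Gaussian fields both methods succeed \cite{Bat,GS}. Beyond that case two difficulties remain.
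\begin{description}
\item[Theoretical] The general comparison theorems say that an irreversible drift does no harm \cite{HHS}. The optimal constant brackets have been computed for Gaussian targets \cite{LNP,GM}. Neither result determines what can be gained for a critical target that is not log-concave.
\item[Practical] For the $\varphi^4$ model, Goodman and Sokal predicted, from simulations and a heuristic argument, that multigrid Monte Carlo gains only a constant factor over the heat bath \cite{GS,Sokal}. Whether Fourier acceleration changes $z$ for this model was posed as an open question in \cite[Sec.~4]{ABBK}.
\end{description}

\subsection*{Main Results and Plan of the Paper}
We settle both questions for the class of finite-range targets defined in \S\ref{sec:targets}. We assume no convexity, translation invariance, correlation inequality or decay of correlations.

Write $\tau(f)$ for the integrated autocorrelation time of an observable $f$. In \S\ref{sec:mobility} and \S\ref{sec:diffusions} we show that, whenever the noise in \eqref{eq:recipe} acts on the variables that drive $x$,
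\begin{equation}\label{eq:intro1}
\underbrace{\tau_0(f)}_{\text{plain Langevin}}\le C\Big(1+\underbrace{\max_i\,(D+Q^{\top}D^{+}Q)_{ii}}_{\text{mobility of one coordinate}}\ \underbrace{\tau(f)}_{\text{tuned diffusion}}\Big).
\end{equation}
The constant does not depend on the volume, on $f$, or on $(D,Q)$. Only diagonal entries appear, so correlating the motion of different coordinates gains at most a constant. In \S\ref{sec:underdamped} we treat underdamped diffusions with arbitrarily small friction.

In \S\ref{sec:multigrid} we turn to jumps. Let $\V_b$ be the space of fields that are constant on cubes of side $b$. For $b$ above a fixed threshold we prove
\begin{equation}\label{eq:intro2}
\underbrace{\E\Var(F\mid x+\V_b)}_{\text{exact resampling of all block averages}}\le C_b\underbrace{\E|\nabla F|^2}_{\text{plain Langevin}} .
\end{equation}
This limits every algorithm that acts on the coarse grid, however much work it does there, and it implies the prediction of Goodman and Sokal. Earlier work is discussed in \S\ref{sec:history}, and the proofs are in Appendix~\ref{app}.

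\subsection*{Notation}
We write $\E$ for expectation, $\|\cdot\|$ for the $L^2$ norm, $\ip\cdot\cdot$ for the Euclidean or $L^2$ inner product, and $D^+$ for the pseudo-inverse. For a set of sites $S$, $\E_S$ is the conditional expectation given the coordinates outside $S$, and $\nabla_S$ is the gradient in the coordinates in $S$. For a matrix $M\succeq0$ we put $\En_M(F)=\E\ip{\nabla F}{M\nabla F}$. We write $\En=\En_I$, with domain $H^1(P)$.

A \emph{sampler} is a stationary Markov process, possibly on an extended space, whose $x$-marginal is $P$. Its semigroup on $L^2$ is $T_t$ and its generator is $\gen$. In discrete time we set $\gen=T-1$. For centred $f\in L^2(P)$, $f\neq0$, define
$$
\tau(f)=\liminf_{\epsilon\downarrow0}\frac{\ip f{(\epsilon-\gen)^{-1}f}}{\|f\|^2},\qquad t_{\rm rel}=\inf\{t:\|T_t-\E\|\le e^{-1}\}.
$$
Thus $\tau(f)$ is the integral, or the sum, of the autocorrelation function over $t\ge0$. Submultiplicativity gives $\tau(f)\le2t_{\rm rel}$. For plain Langevin dynamics, $\dd X_t=-\nabla H\,\dd t+\sqrt2\,\dd W_t$, these quantities are
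$$
\tau_0(f)=\sup_F\frac{\ip fF^2}{\|f\|^2\En(F)},\qquad t_0=\sup_f\tau_0(f)=\sup_F\frac{\Var F}{\En(F)} .
$$

\section{Non-Gaussian Lattice Targets and Their Rigidity}\label{sec:targets}

Fix integers $d,R\ge1$, a number $K>0$, and a polynomial $V$ of even degree at least four with positive leading coefficient. We call $(d,R,K,V)$ the \emph{data}. Unless stated otherwise, positive constants $c,C$ depend only on the data.

\begin{definition}
Let $\Lambda$ be a set of $n$ sites in a torus $(\Z/L\Z)^d$, with the $\ell^\infty$ distance. A probability measure $P\propto e^{-H}\dd x$ on $\R^\Lambda$ is \textbf{admissible} if
$$H(x)=\sum_{i\in\Lambda}V(x_i)+\Phi(x),$$
where $\Phi$ is smooth, $|\partial_i\partial_j\Phi|\le K$ for all $i,j$, and $\partial_i\partial_j\Phi=0$ when $\dist(i,j)>R$.
\end{definition}

Conditioning on some of the coordinates gives an admissible measure with the same data. We use this throughout.

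\begin{example}
The $\varphi^4$ model has $V(t)=\lambda t^4$ and $\Phi=\frac12\sum_{i\sim j}(x_i-x_j)^2+\mu\sum_ix_i^2$. For fixed $\lambda>0$, one set of data covers all $L$ and any bounded range of $\mu$, including the critical point and values in the ordered phase. Arbitrary external fields and bounded couplings of either sign are also allowed. The test function $\sum_ix_i$ shows that $t_0\ge\chi:=n^{-1}\Var(\sum_ix_i)$, so $t_0$ diverges with the susceptibility.
\end{example}

A nearly massless Gaussian field hardly notices a long-wavelength shift. An admissible field notices every shift, however large its susceptibility is (proved in \S\ref{app:rigid}).

\begin{lemma}[Rigidity]\label{lem:rigid}
There are $c,c_0,\alpha,C_0>0$ such that every admissible $P$, identified with its density, has the following properties.
\begin{enumerate}
\item[(i)] $\mathcal A(u):=\int\sqrt{P(x)P(x+u)}\,\dd x\le e^{-c|u|^2}$ for all $u\in\R^\Lambda$.
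\item[(ii)] $\E\nabla^2H\succeq c_0I$.
\item[(iii)] Let $|v|=1$ and $X\sim P$, and draw $X+\sigma v$ from the conditional law of $P$ on the line $X+\R v$. Then $\E e^{\alpha\sigma^2}\le C_0$.
\end{enumerate}
\end{lemma}

Part (ii) concerns constant vectors. It extends to vector fields, at the price of short-range derivatives only (proved in \S\ref{app:convex}).

\begin{lemma}[Convexity in the mean]\label{lem:convex}
There are $c_1,C_1,\beta,\ell>0$, depending only on the data, and a symmetric matrix field $\Hs\preceq\nabla^2H$ of operator norm at most $\beta$, such that every $w\in C_c^\infty(\R^\Lambda;\R^\Lambda)$ satisfies
$$
\E\ip w{\Hs w}\ge c_1\E|w|^2-C_1\sum_{\dist(i,j)\le2\ell}\E(\partial_jw_i)^2 .
$$
\end{lemma}

\section{The Mobility of a Measure-Preserving Process}\label{sec:mobility}

A matrix $M\succeq0$ with unit diagonal can have norm $n$, so $\En_M$ can be far larger than $\En$. Nevertheless, a function that is slow for $\En$ is always close to one that is slow for $\En_M$ (proved in \S\ref{app:approx}).

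\begin{theorem}\label{thm:approx}
Let $P$ be admissible, let $a>0$, and let $M\succeq0$ satisfy $M_{ii}\le a$ for all $i$. For every $F\in H^1(P)$ there is $\widetilde F\in H^1(P)$ with
$$\|F-\widetilde F\|^2+a^{-1}\En_M(\widetilde F)\le C\,\En(F).$$
\end{theorem}

To apply this to irreversible samplers we use a form of the sector condition \cite{KLO}.

\begin{definition}
A sampler has \textbf{mobility} $M\succeq0$ if
\begin{equation}\label{eq:mob}
|\ip F{\gen G}|^2\le\En_M(F)\,\ip G{-\gen G}
\end{equation}
for all $F=F(x)\in H^1(P)$ and all $G$ in the domain of $\gen$.
\end{definition}

\begin{theorem}[No collective gain]\label{thm:dom}
Let $P$ be admissible. If a sampler has mobility $M$ with $\max_iM_{ii}\le a$, then for every $f$,
$$\tau_0(f)\le C\big(1+a\,\tau(f)\big),\qquad t_0\le C(1+a\,t_{\rm rel}).$$
\end{theorem}

The proof is in \S\ref{app:dom}. Some normalisation such as $a$ is unavoidable, since a diffusion can be run at any speed. For translation-invariant $M$ it is the usual trace normalisation $a=\Tr M/n$ of \cite{GM,Titsias,CTZ}.

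\section{Diffusions with Constant Brackets}\label{sec:diffusions}

The mobility of a member of the recipe can be read from its brackets (proved in \S\ref{app:diff}).

\begin{corollary}\label{cor:recipe}
Let $P$ be admissible and consider \eqref{eq:recipe} with any number of auxiliary variables. Suppose that $Q$ maps $\R^\Lambda\times\{0\}$ into the range of $D$. Then the diffusion has mobility equal to the $\Lambda\times\Lambda$ block of $D+Q^\top D^+Q$, and \eqref{eq:intro1} holds with the maximum taken over $i\in\Lambda$.
\end{corollary}

\begin{example}[Fourier acceleration]
The sampler of \cite{Bat,ABBK} has $Q=0$ and $D=(4d+m^2)(-\Delta_{\rm lat}+m^2)^{-1}$ on the full torus, where $\Delta_{\rm lat}$ is the lattice Laplacian and $m\asymp1/L$. Since $D\succeq I$, we have $t_{\rm rel}\le t_0$. The diagonal of $D$ is $O(1)$ for $d\ge3$ and $O(\log L)$ for $d=2$. Hence
$$t_{\rm rel}\le t_0\le C(1+t_{\rm rel})\quad(d\ge3),\qquad t_{\rm rel}\le t_0\le C(1+t_{\rm rel}\log L)\quad(d=2).$$
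The two diffusions therefore have the same exponent $z$, which answers the question in \cite{ABBK} for their relaxation times. For the Gaussian field of mass $m$, the same $D$ reduces the relaxation time from order $L^2$ to order one. So $V$ cannot be taken quadratic in Theorem~\ref{thm:dom}.
\end{example}

\begin{example}[Irreversible drifts]
For $D=I$ we have $a=1+\max_i\sum_jQ_{ij}^2$. An antisymmetric matrix whose rows have bounded Euclidean norm gains at most a constant, whatever its range and its operator norm.
\end{example}

\begin{remark}[Position-dependent brackets]
Under a smoothness assumption on the moment map of $P$, there is a matrix field $D(x)$ with $\E D=\Cov P$ whose Langevin diffusion has relaxation time one \cite{CTZ}. When the single-site variances are bounded, its diagonal is bounded on average. The obstruction thus comes from keeping the brackets constant, and the full geometric recipe of \cite{BTBAG} is not subject to it.
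\end{remark}

\section{Underdamped Langevin Diffusions and the Specific Heat}\label{sec:underdamped}

With inverse mass matrix $\Sigma\succ0$ and friction $\gamma>0$, the underdamped diffusion is
\begin{equation}\label{eq:under}
\dd X_t=\Sigma^{1/2}Y_t\,\dd t,\qquad \dd Y_t=-\Sigma^{1/2}\nabla H(X_t)\,\dd t-\gamma Y_t\,\dd t+\sqrt{2\gamma}\,\dd W_t .
\end{equation}
It has mobility $\Sigma/\gamma$, so at fixed friction and bounded $\Sigma_{ii}$ it gains at most a constant. Lowering the friction raises the mobility, but it slows the relaxation of the energy. Let $c_V=n^{-1}\Var H$ be the specific heat. Balancing the two effects gives the following bound (proved in \S\ref{app:diff}).

\begin{theorem}\label{thm:under}
Let $P$ be admissible and $\max_i\Sigma_{ii}\le1$. For every $\gamma>0$,
$$t_0\le C\Big(1+\frac{t_{\rm rel}^2}{1+c_V}\Big).$$
\end{theorem}

Thus no constant mass matrix takes the speed-up beyond a square root. If $t_0\approx L^{z_0}$ and $c_V\approx L^{\zeta}$ with $z_0>0$ and $\zeta\ge0$, then \eqref{eq:under} has $z\ge(z_0+\zeta)/2$, however $\Sigma$ and $\gamma$ depend on $L$.

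\section{Exact Coarse-Grid Resampling and Multigrid Monte Carlo}\label{sec:multigrid}

In this section $\Lambda$ is the full torus. For $b$ dividing $L$, tile it with cubes of side $b$, called \emph{blocks}, and let $\V_b$ be the space of fields that are constant on each block. Conditioning on $x+\V_b$ fixes all differences inside each block and leaves the $n/b^d$ block averages free. With piecewise-constant interpolation, everything a multigrid cycle does at scales $b$ and above takes place in this affine space.

\begin{theorem}[Exact coarse-grid resampling]\label{thm:coarse}
There is $b_0$, depending only on the data, with the following property. For each $b\ge b_0$ there is $C_b$, depending only on $b$ and the data, such that for every $L\in b\mathbb N$, every admissible $P$ on $(\Z/L\Z)^d$ and every $F\in H^1(P)$,
$$\E\Var(F\mid x+\V_b)\le C_b\,\En(F).$$
\end{theorem}

An exact draw can cross arbitrarily high barriers, so the proof (\S\ref{app:coarse}) uses a different method from Theorem~\ref{thm:approx}. We take two conditionally independent samples and exchange them on random clusters of blocks. By rigidity their block averages differ by about $b^{-d/2}$, so neighbouring blocks interact with strength about $1/b$ and large clusters are exponentially rare. The cost of replacing an exchange by local moves is then controlled by the next lemma, which holds at every temperature (proved in \S\ref{app:lsi}).

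\begin{lemma}\label{lem:lsi}
For each $\epsilon>0$ there is $C_\epsilon$ such that every admissible measure on $n$ sites satisfies $\Ent(f^2)\le C_\epsilon e^{\epsilon n}\En(f)$.
\end{lemma}

A \emph{sweep} updates every site by heat bath, one class at a time, for a partition of $\Lambda$ into at most $(2R+1)^d$ classes of mutually non-interacting sites. The checkerboard order is an example. A \emph{stage} with constant $C_*$ is any $P$-preserving Markov kernel that moves $x$ only within $x+\V$, for some subspace $\V$ such that $\E\Var(F\mid x+\V)\le C_*\En(F)$ for all $F$. Stages need not be reversible or cheap. The following is proved in \S\ref{app:mg}.

\begin{corollary}\label{cor:mg}
Let one step of a Markov chain consist of a sweep followed by at most $m$ stages with constant $C_*$. Then, for every $f$,
$$\tau(f)\asymp1+\tau_0(f),\qquad t_{\rm rel}\asymp1+t_0,$$
with constants depending only on the data, $m$ and $C_*$.
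\end{corollary}

\begin{example}[The prediction of Goodman and Sokal]
Let $L$ be a power of two. Consider multigrid Monte Carlo with piecewise-constant interpolation, any fixed cycle index, and a fixed number of smoothing passes per visit, ordered by colour classes and starting with a sweep. Fix a power of two $b\ge b_0$.

Each excursion to scales $b$ and above is a single stage, by Theorem~\ref{thm:coarse}. Each colour class at a finer scale is a stage, by tensorisation of the Poincar\'e inequality. The number of stages per cycle does not depend on $L$. Corollary~\ref{cor:mg} applies to this cycle and also to the sweep alone, so
$$\tau_{\rm multigrid}(f)\asymp\tau_{\rm heat\ bath}(f)\quad\text{for every }f,$$
and likewise for the relaxation times. The constants are uniform in $L$ and through the critical point. This remains true if the excursions are replaced by any other measure-preserving algorithm on the coarse grid, including an exact sampler.
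\end{example}

\section{A Brief History of Collective Samplers}\label{sec:history}

Fourier acceleration was introduced in \cite{Bat}. Goodman and Sokal \cite{GS} showed that multigrid Monte Carlo eliminates critical slowing down for Gaussian fields, and measured a gain of about ten for the $\varphi^4$ model. Grabenstein and Pinn \cite{GP} explained the difference through acceptance rates: block moves become small when $\E H(x+u)$ contains a mass term in $u$. Lemma~\ref{lem:rigid} is a rigorous form of their criterion. By itself it does not bound autocorrelation times, because many small moves, or one joint move of many blocks, might still have a large effect. We know of no earlier proof of either \eqref{eq:intro1} or \eqref{eq:intro2}.

In statistics, Titsias \cite{Titsias} identified the inverse Fisher information as the preconditioner that maximises the expected squared jump. Hird and Livingstone \cite{HL} studied the effect of linear preconditioning on the condition number of log-concave targets. Eberle and L\"orler \cite{EL} proved that a lift improves by at most a square root on the diffusion it lifts. For \eqref{eq:under} that diffusion is the one preconditioned by $\Sigma$, and Theorem~\ref{thm:under} removes the dependence on $\Sigma$. The use of the energy as a slow observable goes back to Li and Sokal \cite{LS}, and it underlies Betancourt's diagnostic for Hamiltonian Monte Carlo \cite{Bet}.

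Our proofs borrow the Bochner identity \cite{BGL}, the two-scale argument for log-Sobolev inequalities \cite{GOVW}, the Edwards--Sokal construction \cite{ES}, and the exchange of two replicas on clusters, as in Sheffield's cluster swapping \cite{Shef}.

\section{Conclusion}

For non-Gaussian lattice fields, constant brackets of bounded mobility and coarse-grid moves improve on local dynamics by at most a constant factor. Vanishing friction can improve on it by at most a square root. A larger gain has to come from outside these classes, for example from position-dependent brackets or from cluster algorithms.

Our constants depend on $V$ and must diverge as $V$ becomes quadratic, so large gains at weak coupling are not excluded. The results on diffusions concern continuous time. We have not treated smoother multigrid interpolations, and we have not decided whether the square root in Theorem~\ref{thm:under} is attained at an interacting critical point.

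\appendix
\section{Proofs}\label{app}

\subsection{Preliminaries}\label{app:prelim}
Put $r=(2R+1)^d$ and $K_1=rK$. The absolute row sums of $\nabla^2\Phi$, and hence its operator norm, are at most $K_1$. The sites can be coloured with $r$ colours so that sites of one colour are more than $R$ apart. Fix $\kappa>0$ with $V''\ge-\kappa$ and $\nabla^2H\succeq-\kappa I$.

Since $V''\to\infty$, we can write $V=U+\Psi$ with $\Psi\in C_c^\infty(\R)$ and $U''\ge1+3rK_1$. Indeed, take for $\Psi$ a large negative multiple of $t^2$, cut off smoothly at a large scale. Let $H^U$ and $P^U$ be defined with $U$ in place of $V$. Then $\nabla^2H^U\succeq I$, and the Bakry--\'Emery and Holley--Stroock criteria give
\begin{equation}\label{eq:HS}
\Ent(f^2)\le2e^{2n\|\Psi\|_\infty}\En(f).
\end{equation}
We use the following standard facts \cite[Ch.~5]{BGL}. An inequality $\Ent(f^2)\le C'\En(f)$ tensorises. It implies $\Var f\le C'\En(f)$ and $\log\E e^{g-\E g}\le C'\|g\|_{\rm Lip}^2/4$. For any probability measure,
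\begin{equation}\label{eq:ent}
\E[f^2g]\le\Ent(f^2)+\E[f^2]\log\E e^g .
\end{equation}

We also need a \emph{random $\ell$-partition} of $\Lambda$. If $L\le2\ell$, take a single cell. Otherwise cut $\Z/L\Z$ into arcs of between $\ell$ and $2\ell$ points, take products of arcs, translate uniformly at random, and intersect with $\Lambda$. Cells have at most $(2\ell)^d$ sites and diameter at most $2\ell$. A given site lies within distance $R$ of another cell with probability at most $2dR/\ell$.

\subsection{Proof of Lemma \ref{lem:rigid}}\label{app:rigid}
(i) Let $\bar u_i=\max\{|u_j|:\dist(i,j)\le R\}$, so that $\sum_i\bar u_i^2\le r|u|^2$. The sites with $u_i\ne0$ and $\bar u_i\le\sqrt{2r}|u_i|$ therefore carry at least half of $|u|^2$. Choose a set $S$ of such sites, all of one colour, with $\sum_Su_i^2\ge|u|^2/2r$.

Given the coordinates outside $S$, those in $S$ are independent under both $P$ and $P(\cdot+u)$. Call their densities $\nu_i$ and $\tilde\nu_i$, and put $\mathcal A_i=\int\sqrt{\nu_i\tilde\nu_i}$. By Cauchy--Schwarz in the outer coordinates, it suffices to prove $\mathcal A_i\le e^{-cu_i^2}$ uniformly in those coordinates. This follows from the two bounds
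\begin{equation}\label{eq:two}
\mathcal A_i\le Ce^{-u_i^2/64},\qquad 1-\mathcal A_i\ge c\min(u_i^2,1).
\end{equation}

For the first bound, note that $\partial_i^2H^U\ge1+2\sqrt{2r}K_1$. Shifting the other coordinates by $u$ changes $\partial_iH^U$ by at most $K_1\bar u_i$, so it moves the minimiser of $H^U$ in $x_i$ by at most $|u_i|/2$. Hence $\nu_i$ and $\tilde\nu_i$ are within constant factors of $1$-strongly log-concave densities whose modes are at least $|u_i|/2$ apart. Each gives mass at most $Ce^{-u_i^2/32}$ to the far side of the midpoint. Cauchy--Schwarz on each side gives the bound.

For the second bound, let $p\ge2$ be the degree of $V''$. Then $V''(t)\ge ct^p-C$, and by homogeneity
\begin{equation}\label{eq:hom}
\int_0^1(1-s)(t+st')^p\,\dd s\ge c(|t|+|t'|)^p .
\end{equation}
The function $g=\log(\nu_i/\tilde\nu_i)$ satisfies $|g'(t)-V'(t+u_i)+V'(t)|\le K_1\bar u_i$. So there is a constant $t_*\ge1$ with $g'(t)/u_i\ge ct^p$ for $|t|\ge t_*$.

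Write $\nu_i=e^{-h}$, let $m$ minimise $h$, and put $w=(1+|m|)^{-p/2}$. Since $|h''-V''|\le K$, Taylor's formula and \eqref{eq:hom} give
$$t^2\big(c(|m|+|t|)^p-C\big)\le h(m+t)-h(m)\le Ct^2(1+|m|+|t|)^p .$$
The lower bound gives $\nu_i(m)\ge c/w$. Let $J$ be the interval of length $w$ on the same side of the origin as $m$ whose inner endpoint has modulus $\max(|m|,t_*)$. The upper bound gives $\nu_i\ge c/w$ on $J$. On $J$ the function $g$ is monotone with $|g'|\ge c|u_i|/w$, so $|g|\ge c|u_i|$ on at least half of $J$. Hence
$$2(1-\mathcal A_i)=\int\nu_i(1-e^{-g/2})^2\ge c\min(u_i^2,1).$$

(ii) Integration by parts gives
$$2\big(1-\mathcal A(su)\big)=\int\big(\sqrt{P(x+su)}-\sqrt{P(x)}\big)^2\dd x\le\frac{s^2}4\E\ip u{\nabla H}^2=\frac{s^2}4\E\ip u{\nabla^2Hu}.$$
Apply (i) and let $s\to0$.

(iii) The conditional density on a line is $\nu=e^{-h}$ with $h''\ge-\kappa$. Take two points $t,t'$ at distance $s\ge1$, with $z=h(t')-h(t)\ge0$. At distance $\theta\le1$ from $t$ towards $t'$, semiconvexity gives $h\le h(t)+\theta(z+\kappa s)$. As $\nu$ has mass one, it follows that $\nu(t)\le1+z+\kappa s$. Therefore
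$$\sqrt{\nu(t)\nu(t')}\le(1+z+\kappa s)e^{-z/2}\le Cs .$$
The density of $\sigma$ at $s$ is $\E\int\nu(t)\nu(t+s)\,\dd t$. For $|s|\ge1$ it is thus at most $C|s|\mathcal A(sv)\le C|s|e^{-cs^2}$. \qed

\subsection{Proof of Lemma \ref{lem:convex}}\label{app:convex}
For $\lambda>0$ let $\Hs=\nabla^2\Phi+\diag\big(\min(V''(x_i),\lambda)\big)$. Then $\Hs\preceq\nabla^2H$, and its norm is at most $\beta=K_1+\kappa+\lambda$.

We first show that for each $N$ there is $\lambda$ such that $\E\Hs\succeq(c_0/2)I$ for all admissible measures on at most $N$ sites. Put $a_i=\E V''(x_i)$ and $\lambda_1=K_1+c_0+4K_1^2/c_0$. Split a vector as $z'+z''$, supported on $\{a_i\le\lambda_1\}$ and on its complement. By Lemma~\ref{lem:rigid}(ii), the quadratic form of $\E\nabla^2\Phi+\diag(\min(a_i,\lambda_1))$ at this vector is at least
$$c_0|z'|^2-2K_1|z'||z''|+(\lambda_1-K_1)|z''|^2\ge\tfrac34c_0(|z'|^2+|z''|^2).$$
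It remains to check that $\E\min(V''(x_i),\lambda)\ge\min(a_i,\lambda_1)-c_0/4$. By \eqref{eq:HS}, $x_i-\E x_i$ is sub-Gaussian with a constant depending only on $N$ and the data. If $|\E x_i|$ exceeds a threshold depending on these, then $V''(x_i)\ge2\lambda_1+\kappa$ with probability at least $1/2$, and any $\lambda\ge2\lambda_1+\kappa$ works. Below that threshold, $\E(V''(x_i)-\lambda)_+\to0$ uniformly as $\lambda\to\infty$.

Now choose $\ell$ with $2dRK_1/\ell\le c_0/8$, and then $\lambda$ for $N=(2\ell)^d$. Let $\Omega$ be a cell of the random $\ell$-partition. Write $w_\Omega$ and $\Hs_\Omega$ for the restrictions to $\Omega$, and put $\bar w=\E_\Omega w_\Omega$ and $\Xi=\Hs_\Omega-\E_\Omega\Hs_\Omega$. Since $\E_\Omega\Xi=0$,
$$|\E_\Omega\ip{w_\Omega}{\Xi w_\Omega}|=|\E_\Omega\ip{w_\Omega-\bar w}{\Xi(w_\Omega+\bar w)}|\le\tfrac14c_0\E_\Omega|w_\Omega|^2+C\E_\Omega|w_\Omega-\bar w|^2 .$$
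Apply the first step and the Poincar\'e inequality to the conditional law on $\Omega$. This gives
$$\E\ip{w_\Omega}{\Hs_\Omega w_\Omega}\ge\tfrac14c_0\E|w_\Omega|^2-C\sum_{i,j\in\Omega}\E(\partial_jw_i)^2 .$$
Sum over cells and average over the partition. At each $x$, the averaged block-diagonal matrix differs from $\Hs$ by a symmetric matrix with absolute row sums at most $c_0/8$. The lemma follows with $c_1=c_0/8$. \qed

\subsection{Proof of Theorem \ref{thm:approx}}\label{app:approx}
By scaling we may take $a=1$. Let $\theta=1+C_1(4\ell+1)^d$ and $N=M+\theta I$. Let $\gen_N$ be the self-adjoint generator of $\En_N$, for which $C_c^\infty$ is a core \cite[Sec.~3.2]{BGL}. For $G\in C_c^\infty$ with Hessian $S$, the Bochner identity reads
\begin{equation}\label{eq:boch}
\|\gen_NG\|^2=\E\Tr(NSNS)+\E\ip{N\nabla G}{\nabla^2H\,N\nabla G}.
\end{equation}
Put $w=M\nabla G$. The diagonal of $M$ enters through Cauchy--Schwarz:
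$$(\partial_jw_i)^2=\ip{e_i}{MSe_j}^2\le M_{ii}\ip{Se_j}{MSe_j}\le\ip{Se_j}{MSe_j}.$$
Each $j$ has at most $(4\ell+1)^d$ sites within distance $2\ell$, so
$$\Tr(NSNS)\ge2\theta\Tr(SMS)\ge C_1\sum_{\dist(i,j)\le2\ell}(\partial_jw_i)^2 .$$
In \eqref{eq:boch}, bound $\nabla^2H$ below by $\Hs$, write $N\nabla G=w+\theta\nabla G$, and apply Lemma~\ref{lem:convex}. We obtain
$$\|\gen_NG\|^2\ge c_1\|w\|^2-2\theta\beta\|w\|\|\nabla G\|-\theta^2\beta\|\nabla G\|^2,$$
and therefore
\begin{equation}\label{eq:flux}
\|N\nabla G\|^2\le C\big(\|\gen_NG\|^2+\En_N(G)\big).
\end{equation}
This extends from the core to the domain of $\gen_N$.

Take $\widetilde F=(1-\gen_N)^{-1}F$, so that $F-\widetilde F=-\gen_N\widetilde F$. Put $e=\|F-\widetilde F\|^2+\En_N(\widetilde F)$. By \eqref{eq:flux},
$$e=\ip F{-\gen_N\widetilde F}=\E\ip{\nabla F}{N\nabla\widetilde F}\le\sqrt{C\,\En(F)\,e}.$$
Hence $e\le C\En(F)$, which proves the theorem because $M\preceq N$. \qed

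\subsection{Proof of Theorem \ref{thm:dom}}\label{app:dom}
We may assume $a>0$ and $\tau(f)<\infty$. Let $G=(\epsilon-\gen)^{-1}f$ and
$$s_\epsilon=\ip fG=\epsilon\|G\|^2+\ip G{-\gen G}.$$
Given $F$, take $\widetilde F$ from Theorem~\ref{thm:approx}. Then
\begin{align*}
|\ip fF|&\le|\ip f{F-\widetilde F}|+|\ip{\gen G}{\widetilde F}|+\epsilon|\ip G{\widetilde F}|\\
&\le\sqrt{C\En(F)}\,\big(\|f\|+\sqrt{as_\epsilon}\big)+\sqrt{\epsilon s_\epsilon}\,\|\widetilde F\|.
\end{align*}
Let $\epsilon\to0$ along a sequence with $s_\epsilon\to\tau(f)\|f\|^2$, and optimise over $F$. This gives the first inequality. The second follows by taking the supremum over $f$. \qed

\subsection{Derivation of the Bounds for Diffusions}\label{app:diff}
For fixed $P,D,Q$, both $|\nabla\widehat H|$ and $|\nabla^2\widehat H|$ are at most a multiple of $1+|\widehat H|$. So $\widehat H$ is a Lyapunov function, and \eqref{eq:recipe} does not explode and preserves $e^{-\widehat H}$. For $G\in C_c^\infty$ and locally Sobolev $F$, integration by parts gives
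\begin{equation}\label{eq:ibp}
\ip F{-\gen G}=\E\ip{(D+Q)\nabla F}{\nabla G}.
\end{equation}

We check that $C_c^\infty$ is a core. If $g\in L^2$ is orthogonal to $(1-\gen)C_c^\infty$, then $\gen'g=g$ in distributions, where $\gen'$ has $-Q$ in place of $Q$. By Friedrichs' lemma, mollifications $g_\delta$ satisfy $\gen'g_\delta\to g$ in $L^2_{\rm loc}$. Let $\zeta_k=\zeta(\widehat H/k)$ for a smooth cutoff $\zeta$ equal to one near the origin. In \eqref{eq:ibp} with $F=\zeta_k^2g_\delta$ and $G=g_\delta$, the $Q$ term vanishes, because $Q\nabla\zeta_k^2$ is divergence-free for $e^{-\widehat H}$. Completing the square in the $D$ term and letting $\delta\to0$ gives
$$\E[\zeta_k^2g^2]\le\E[g^2\ip{\nabla\zeta_k}{D\nabla\zeta_k}].$$
The gradients $\nabla\zeta_k$ are uniformly bounded and tend to zero pointwise, so $g=0$.

\begin{proof}[Proof of Corollary \ref{cor:recipe}]
For $F=F(x)$, the vector $(D+Q)\nabla F$ lies in the range of $D$. Its squared $D^+$-norm is $\ip{\nabla F}{(D+Q^\top D^+Q)\nabla F}$, since the cross term vanishes by antisymmetry. Also $\ip G{-\gen G}=\E\ip{\nabla G}{D\nabla G}$. Cauchy--Schwarz in \eqref{eq:ibp} now gives \eqref{eq:mob} on the core, and hence on the domain.
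\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:under}]
Assume $t_{\rm rel}<\infty$ and let $f=\widehat H-\E\widehat H$. With $F=f$ in \eqref{eq:ibp}, the $Q$ term again vanishes, so $|\ip f{\gen G}|^2\le\gamma n\ip G{-\gen G}$. Choosing $G=(-\gen)^{-1}f$ gives
$$n(c_V+\tfrac12)=\|f\|^2\le2\gamma n\,t_{\rm rel}.$$
Thus $1/\gamma\le4t_{\rm rel}/(1+c_V)$. Apply Theorem~\ref{thm:dom} with $a=1/\gamma$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:lsi}}\label{app:lsi}
We use the following case of \cite[Thm.~1.4]{BP}. Suppose that a probability density is $e^{-h-\psi}$, where $h$ is $1$-strongly convex and $\psi$ is $\theta$-Lipschitz. Then it is the image of the standard Gaussian under an $e^{\theta^2/2+2\theta}$-Lipschitz map. In particular it satisfies $\Ent(f^2)\le2e^{\theta^2+4\theta}\En(f)$.

Let $\ell$ be large. Choose an $\ell$-partition for which the set $\Gamma$ of sites within distance $R$ of another cell has $|\Gamma|\le2dRn/\ell$. Write $x=(y,z)$ with $y=x_\Gamma$. Given $y$, the measure $P$ is a product over cells, so it satisfies a log-Sobolev inequality with a constant $C_\ell$.

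Let $e^{-h-\psi}$ and $e^{-h}$ be the $y$-marginals of $P$ and $P^U$. By Pr\'ekopa's theorem $h$ is $1$-strongly convex. Moreover,
$$\partial_i\psi=\Psi'(y_i)+\E[\partial_i\Phi\mid y]-\E^U[\partial_i\Phi\mid y].$$
To bound this, run the Langevin diffusions of $P(\cdot\mid y)$ and $P^U(\cdot\mid y)$ with the same noise, from a common starting point drawn from $P(\cdot\mid y)$. Their difference solves $\dot e=-A_te-\Psi'(z_t)$, where $A_t$ is an average of Hessians of $H^U$ in $z$. Its entries satisfy $A_{ii}-\sum_{j\ne i}|A_{ij}|\ge1$, so $|e|_\infty\le\|\Psi'\|_\infty$ for all time. The second diffusion converges to $P^U(\cdot\mid y)$ in Wasserstein distance. Hence $|\partial_i\psi|\le(1+K_1)\|\Psi'\|_\infty$. The marginal of $P$ therefore has log-Sobolev constant at most $Ce^{Cn/\ell}$, with $C$ independent of $\ell$.

Finally, let $\bar f^2=\E[f^2\mid y]$, so that $\Ent(f^2)=\E\Ent(f^2\mid y)+\Ent(\bar f^2)$. For a unit vector $v\in\R^\Gamma$,
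$$\partial_v(\bar f^2)=2\E[f\partial_vf\mid y]-\Cov(f^2,\partial_vH\mid y).$$
The function $\partial_vH$ is $K_1$-Lipschitz in $z$. Applying \eqref{eq:ent} to its centred multiples and optimising bounds the absolute value of the covariance by $K_1\bar f\,(C_\ell\Ent(f^2\mid y))^{1/2}$. Thus $|\nabla\bar f|^2\le C_\ell'\E[|\nabla f|^2\mid y]$. It follows that $\Ent(f^2)\le C_\ell''e^{Cn/\ell}\En(f)$. Take $\ell\ge C/\epsilon$. \qed

\subsection{Proof of Theorem \ref{thm:coarse}}\label{app:coarse}
Assume $b>2R$. The blocks form a torus, with its own $\ell^\infty$ distance. Put $\Delta=3^d$, and write $B'\sim B$ for distinct blocks at distance one. The blocks can be coloured with $\Delta$ colours so that neighbours differ. We identify a set of blocks with the union of its members. Constants written $C$ do not depend on $b$. We shall choose $\epsilon\in(0,1)$, then $m_*\ge1$, and then $b_0$.

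Let $v_B=b^{-d/2}1_B$. Take $X\sim P$, and draw
$$Y=X+u,\qquad u=\sum_B\sigma_Bv_B,$$
from the conditional law on $X+\V_b$. Then $\E\Var(F\mid x+\V_b)=\frac12\E(F(X)-F(Y))^2$.

\smallskip\noindent\emph{Step 1: exchanging the two samples on clusters.}
Order the sites and put $\Phi_i(x)=\Phi(x_{\le i},0)-\Phi(x_{<i},0)$. Then $\Phi=\Phi(0)+\sum_i\Phi_i$. Each $\Phi_i$ depends only on the ball $N_i$ of radius $R$ around $i$, and its second derivatives are at most $2K$.

Condition on the midpoint $(X+Y)/2$ and on all $|\sigma_B|$. Changing the sign of $\sigma_B$ exchanges $X$ and $Y$ on $B$. The signs have weight proportional to $e^{-H(X)-H(Y)}$, and hence to $\prod_ie^{-\Xi_i}$, where $\Xi_i=\Phi_i(X)+\Phi_i(Y)$. Let $\Xi_i^*$ be the maximum of $\Xi_i$ over the signs.

Given $(X,Y)$, declare the sites $i$ \emph{open} independently, with probabilities $1-e^{\Xi_i-\Xi_i^*}$. This probability is zero if $N_i$ lies in one block. In general it is at most $C\sum_{j\in N_i}u_j^2$, by Taylor expansion at the midpoint. Join the blocks that meet $N_i$ whenever $i$ is open, and call the resulting components \emph{clusters}.

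Given the open sites as well, the signs have weight $\prod_{i\text{ open}}(e^{-\Xi_i}-e^{-\Xi_i^*})$. This weight is unchanged when all signs in a cluster are reversed. So the joint law is invariant under exchanging $X$ and $Y$ on any collection of clusters. Let $X^A$ be the configuration equal to $Y$ on $A$ and to $X$ elsewhere. A function $g$ of independent uniform signs $s$ satisfies
$$\E(g(s)-g(-s))^2\le4\Var g\le\sum_A\E(g(s)-g(s^A))^2,$$
where $s^A$ has coordinate $A$ reversed. Using one sign per cluster, we get
\begin{equation}\label{eq:ES}
\E\Var(F\mid x+\V_b)\le\tfrac12\E\sum_{A\text{ cluster}}\big(F(X)-F(X^A)\big)^2 .
\end{equation}

Call a block \emph{linked} if it meets $N_i$ for some open $i$. Put $\eta_B=\alpha\sigma_B^2/2$. At most $Cb^{d-1}$ sites can link $B$, and $u_j^2=b^{-d}\sigma_{B'}^2$ on $B'$. Therefore
\begin{equation}\label{eq:link}
\mathbb P(B\text{ linked}\mid X,Y)\le\frac Cb\sum_{\dist(B,B')\le1}\eta_{B'} .
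\end{equation}

\smallskip\noindent\emph{Step 2: good blocks are rarely linked.}
Let $\nu_B^x$ be the probability measure proportional to $e^{-H(x+\sigma v_B)}\dd\sigma$, and define
$$\xi_B(x)=\log\int e^{\alpha\sigma^2}\nu_B^x(\dd\sigma)\ge0 .$$
This depends only on $B$ and its neighbours. Lemma~\ref{lem:rigid}(iii), applied to the conditional law on $B$, gives $\E_Be^{\xi_B}\le C_0$ for every $b$ and every boundary condition. Blocks of one colour are conditionally independent, so H\"older's inequality over the colours gives
\begin{equation}\label{eq:xi}
\E_S\exp\Big(\Delta^{-1}\sum_{W\in\mathcal W}\xi_W\Big)\le C_0^{|\mathcal W|}\qquad\text{for all sets of blocks }\mathcal W\subset S .
\end{equation}
If $\xi_W>m_*$, let $\rho_W$ be the largest integer with $\xi_W>m_*2^{\rho_W}$. We then call $W$ a \emph{witness} for every block within distance $\rho_W$. A block is \emph{good} if it has no witness. We claim that, for $b$ large in terms of $\epsilon$ and $m_*$,
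\begin{equation}\label{eq:peierls}
\mathbb P(\text{all blocks of }\mathcal D\text{ are linked}\mid X=x)\le\epsilon^{|\mathcal D|}
\end{equation}
whenever all blocks of $\mathcal D$ are good for $x$.

Fix $X=x$. Given the other $\sigma_{B'}$, the law of $\sigma_B$ is proportional to $e^{-J(\sigma)}\nu_B^x(\dd\sigma)$, where
$$|J(\sigma)|\le h|\sigma|,\qquad h=\frac Cb\sum_{B'\sim B}|\sigma_{B'}|.$$
This holds because $|\ip{v_B}{\nabla^2Hv_{B'}}|\le C/b$ for $B'\sim B$, and because more distant blocks do not interact. By Young's and Jensen's inequalities,
$$\int e^{\alpha\sigma^2/2+h|\sigma|}\dd\nu_B^x\le e^{\xi_B+h^2/2\alpha},\qquad\int e^{-h|\sigma|}\dd\nu_B^x\ge e^{-h\sqrt{\xi_B/\alpha}} .$$
So the conditional mean of $e^{\eta_B}$ is at most $\exp(2\xi_B+\delta\sum_{B'\sim B}\eta_{B'})$, with $\delta=C/b^2$.

For weights $0\le a_B\le1/\Delta$, let $\psi(a)=\log\E[e^{\ip a\eta}\mid X=x]$. This function is finite, continuous and increasing. Let $\mathsf N$ be the adjacency matrix of the blocks. For the indicator $1_k$ of a colour class, conditional independence and Jensen's inequality give
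$$\psi(\Delta a1_k)\le2\Delta\ip{a1_k}\xi+\psi(\delta\Delta\mathsf Na).$$
H\"older's inequality over the colours then gives $\psi(a)\le2\ip a\xi+\psi(\delta\Delta\mathsf Na)$. For $\delta\Delta^2\le1/4$ we can iterate, obtaining
$$\psi(a)\le2\sum_Ba_B\sum_{k\ge0}4^{-k}\max_{\dist(B,B')\le k}\xi_{B'} .$$
If $a$ is supported within distance one of good blocks, the maximum is at most $m_*2^{k+1}$. In that case $\psi(a)\le8m_*\sum_Ba_B$.

Choose $\mathcal D'\subset\mathcal D$ with mutual distances at least three and $|\mathcal D'|\ge5^{-d}|\mathcal D|$. Given $(X,Y)$, its blocks are linked independently, and their neighbourhoods are disjoint. Combine \eqref{eq:link}, the inequality $t\le\Delta m_*e^{t/\Delta m_*}$, and the bound on $\psi$ with $a=1/\Delta m_*$ on these neighbourhoods. The probability in \eqref{eq:peierls} is then at most $(Cm_*/b)^{|\mathcal D'|}$, which proves the claim.

\smallskip\noindent\emph{Step 3: exploring a cluster.}
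For a cluster $A$, let $\widehat A$ consist of $A$, its neighbours, and all witnesses of its blocks. For $W$ at distance at least two from $A$, $\xi_W$ does not depend on the field on $A$. So $\widehat A$ is the same for $X$ and $X^A$, and so is the value of $\E_{\widehat A}F$. By \eqref{eq:ES} and invariance under the exchange,
\begin{equation}\label{eq:hat}
\E\Var(F\mid x+\V_b)\le2\,\E\sum_{A\text{ cluster}}(F-\E_{\widehat A}F)^2(X).
\end{equation}

Enumerate each cluster as $B_1,B_2,\dots$ in the depth-first order of a spanning tree. Then $\sum_{l<j}\dist(B_l,B_{l+1})\le2j$ for all $j$. Form a list containing $B_1$, then the pairs $(W,\rho_W)$ for its witnesses, then $B_2$, then its witnesses not yet listed, and so on. Make all choices by a fixed rule. A \emph{record} is an initial segment of such a list.

For a record $\omega$, let $|\omega|$ be its number of entries, and let $\omega'$ be $\omega$ without its last entry. Let $S(\omega)$ consist of its cluster blocks, their neighbours, and its witnesses. This set has at most $\Delta|\omega|$ blocks, and it equals $\widehat A$ for the full list. Put
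$$d_\omega=\E_{S(\omega')}F-\E_{S(\omega)}F,\qquad q_\omega(x)=\mathbb P(\omega\text{ is a record of some cluster}\mid X=x),$$
with $q_\emptyset=1$. A nonempty record belongs to at most one cluster. Telescoping in \eqref{eq:hat} and using $\sum_kk^{-2}\le2$ gives
\begin{equation}\label{eq:tele}
\E\Var(F\mid x+\V_b)\le4\sum_{\omega\ne\emptyset}|\omega|^2\,\E[q_\omega d_\omega^2].
\end{equation}

Suppose $\omega$ contains $j$ cluster blocks. Let $\mathcal D$ be the set of those among the first $j-1$ that are not within distance $\rho$ of $W$ for any listed pair $(W,\rho)$. Then $|\mathcal D|\ge j-1-\sum(2\rho+1)^d$. If $\omega$ occurs, all blocks of $\mathcal D$ are good and linked. By \eqref{eq:peierls},
$$q_\omega\le\epsilon^{|\mathcal D|}\prod_{(W,\rho)\in\omega}1\{\xi_W>m_*2^\rho\}.$$
Choose $m_*$ so that $C_0e^{-m_*2^\rho/\Delta}\le4^{-\rho}\epsilon^{1+(2\rho+1)^d}$ for all integers $\rho\ge0$. Put $\pi(\omega)=\prod_{(W,\rho)\in\omega}2^{-\rho}$. Then \eqref{eq:xi} gives
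\begin{equation}\label{eq:rare}
\E_{S(\omega)}q_\omega\le\epsilon^{|\omega|-1}\pi(\omega)^2 .
\end{equation}

\smallskip\noindent\emph{Step 4: summing over records.}
Fix $\omega$ with $k$ entries, and write $S=S(\omega)$, $S'=S(\omega')$ and $f=F-\E_SF$. Then $d_\omega=\E_{S'}f$ does not depend on the coordinates in $S'$.

If the last entry is a cluster block, use $q_\omega\le q_{\omega'}$ and set $\zeta=1$. If it is a pair $(W,\rho)$, use $q_\omega\le2^{-\rho}\xi_Wq_{\omega'}$ and set $\zeta=(\E_{S'}\xi_W^2)^{1/2}$. In both cases, Cauchy--Schwarz under $\E_{S'}$, the bound \eqref{eq:rare} for $\omega'$, and $d_\omega^2\le\E_{S'}f^2$ give
$$\E[q_\omega d_\omega^2]\le\epsilon^{(k-2)/2}\pi(\omega)\,\E[\zeta f^2].$$
In both cases $\E_Se^\zeta\le C$. In the second case this holds because $t\mapsto\cosh\sqrt t$ is convex, so that $e^\zeta\le2\E_{S'}e^{\xi_W}$, and because $W$ belongs to $S$.

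The set $S$ has at most $\Delta b^dk$ sites. Apply \eqref{eq:ent} and Lemma~\ref{lem:lsi}, with exponent $1/\Delta b^d$, to the conditional law on $S$. This gives
$$\E[\zeta f^2]\le C_be^k\,\E|\nabla_SF|^2 .$$

It remains to count. Enlarge the set of records to all lists that start with a cluster block and obey two constraints: the $j$ cluster blocks satisfy $\sum_l\dist(B_l,B_{l+1})\le2j$, and in each pair $(W,\rho)$ the block $W$ is within distance $\rho$ of the latest cluster block. This set and the weight $\pi$ are translation invariant.

Fix the length $k$ and the first block. There are at most $2^k$ patterns of entry types. There are at most $e^{2j}(\sum_{z\in\Z^d}e^{-|z|_\infty})^j$ sequences of $j$ cluster blocks. Each pair contributes at most $\sum_\rho(2\rho+1)^d2^{-\rho}$ to the sum of $\pi$. So the total weight is at most $C_d^k$, where $C_d$ depends only on $d$. By translation invariance, the lists of length $k$ whose set $S$ contains a given block have total weight at most $\Delta kC_d^k$.

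Choose $\epsilon$ with $eC_d\sqrt\epsilon\le1/2$. Then \eqref{eq:tele} yields
$$\E\Var(F\mid x+\V_b)\le4\Delta C_b\epsilon^{-1}\sum_{k\ge1}k^32^{-k}\,\En(F),$$
which proves the theorem. \qed

\subsection{Proof of Corollary \ref{cor:mg}}\label{app:mg}
We first show that a sweep smooths. Let its classes be $I_1,\dots,I_s$, with $s\le r$. For a smooth compactly supported $g_{s+1}$, put $g_k=\E_{I_k}g_{k+1}$. Then $\nabla_{I_k}g_k=0$. For a unit vector $v$ supported outside $I_k$,
$$\partial_vg_k=\E_{I_k}\partial_vg_{k+1}-\Cov_{I_k}(g_{k+1},\partial_vH).$$
The conditional law on $I_k$ is a product, and $\partial_vH$ is $K_1$-Lipschitz in those coordinates. So $\Var_{I_k}(\partial_vH)\le C$. With $J_k=I_k\cup\dots\cup I_s$, we obtain
$$\|\nabla_{J_k}g_k\|\le\|\nabla_{J_{k+1}}g_{k+1}\|+C\|g_{k+1}-g_k\|.$$
Summing over $k$ and using Pythagoras' theorem gives $\En(g_1)\le C(\|g_{s+1}\|^2-\|g_1\|^2)$. This extends to all of $L^2(P)$ by density.

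Write the transition operator as $T=T^{(1)}\cdots T^{(m')}$, where the first $s$ factors form the sweep. These factors are stages too. From now on, constants may depend on $m$ and $C_*$. For $G\in L^2(P)$ put $e=\ip G{(1-T)G}$. Since $2e=\|G\|^2-\|TG\|^2+\|G-TG\|^2$, we have
\begin{equation}\label{eq:smooth}
\En(TG)\le C(\|G\|^2-\|TG\|^2)\le2Ce,\qquad\|G-TG\|^2\le2e .
\end{equation}

\emph{Upper bounds.} For centred $G$ we have $\|TG\|^2\le t_0\En(TG)$. So \eqref{eq:smooth} gives $\|T-\E\|^2\le1-(1+Ct_0)^{-1}$, and $t_{\rm rel}\le C(1+t_0)$. Now take $G=(1-T)^{-1}f$, so that $e=\tau(f)\|f\|^2$. Then
$$e=\|f\|^2+\ip f{TG}\le\|f\|^2+\|f\|\sqrt{C\tau_0(f)e},$$
which gives $\tau(f)\le C(1+\tau_0(f))$. Also $\tau(f)\ge1/2$, by \eqref{eq:smooth}.

\emph{Lower bounds.} A stage and its adjoint fix the functions that are constant along its subspace. Hence
$$\|g-T^{(k)}g\|^2\le C\En(g),\qquad|\ip F{g-T^{(k)}g}|^2\le C\En(F)\|g-T^{(k)}g\|^2 .$$
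For any $G$, let $G_k=T^{(k+1)}\cdots T^{(m')}G$ and $g=TG$. The stages are contractions, so \eqref{eq:smooth} gives
$$\|G_k-g\|\le\|G-g\|+\sum_{l>k}\|T^{(l)}g-g\|\le C\sqrt e .$$
Since $G-TG=\sum_k(G_k-G_{k-1})$ and $G_{k-1}=T^{(k)}G_k$, it follows that $|\ip F{(1-T)G}|^2\le C\En(F)\,e$. The chain thus has mobility $CI$. Theorem~\ref{thm:dom}, together with $\tau(f)\ge1/2$ and $t_{\rm rel}\ge1$, completes the proof. \qed

\end{document}
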